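\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\WW{\mathbb{W}}
\def\ZZ{\mathbb{Z}}
\def\s{\mathbb{S}}
\def\Oa{\mathcal{O}}
\def\gr{\mathrm{gr}\,}
\def\Gal{\mathrm{Gal}}

\begin{document}

\title{Frobenius and the chromatic splitting conjecture for the prime $3$ and level $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Goerss, Henn and Mahowald on the
rational homotopy and the chromatic splitting of the $K(2)$-local sphere at
the prime $3$. The calculation is reduced to two explicit free resolutions
over an algebra on two generators.
\end{abstract}

\maketitle

\section{Introduction}

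Throughout this paper the prime is $3$. Let $E$ be the Lubin--Tate spectrum
of the Honda formal group law of height $2$ over $\FF_9$, let $\GG_2$ be the
Morava stabilizer group, and write $E_*X=\pi_*L_{K(2)}(E\wedge X)$. If $X$ is
$K(2)$-local and $E_*X$ is finitely generated over $E_*$, there is a descent
spectral sequence
\begin{equation}\label{descent}
H^s(\GG_2,E_tX)\Longrightarrow \pi_{t-s}X ,
\end{equation}
where cohomology is continuous. Our purpose is to extract from it, with very
little calculation, the two main theorems of \cite{GHM}.

\begin{thm}\label{main1}
As an algebra, $\pi_*L_{K(2)}S^0\otimes\QQ$ is the exterior algebra
$\Lambda_{\QQ_3}(\zeta,e)$ on classes $\zeta\in\pi_{-1}L_{K(2)}S^0$ and
$e\in\pi_{-3}L_{K(2)}S^0$.
\end{thm}

Write $L_n$ for $E(n)$-localization and $S_3^n$ for the $3$-complete sphere.
Let $\kappa_2$ be the class of $K(2)$-local spectra $X$ for which there is a
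$\GG_2$-equivariant isomorphism of $E_*$-modules $E_*X\cong E_*$.

\begin{thm}\label{main2}
For every $X\in\kappa_2$ there is a weak equivalence
$$
L_1X\simeq L_1(S_3^0\vee S_3^{-1})\vee L_0(S_3^{-3}\vee S_3^{-4}).
$$
\end{thm}

The case $X=L_{K(2)}S^0$ is Hopkins' chromatic splitting conjecture
\cite{Hov} at this prime and level. Both theorems will be deduced from the
following algebraic statement. Here $\WW=W(\FF_9)$, and the classes
$\alpha_1\in H^1(\GG_2,E_4)$ and $\zeta\in H^1(\GG_2,\ZZ_3)$ are recalled in
section 2.

\begin{thm}\label{main3}
(a) The map $H^*(\GG_2,\WW)\to H^*(\GG_2,E_0)$ is an isomorphism.

(b) The $\FF_3[v_1^{\pm1}]$-module $v_1^{-1}H^*(\GG_2,E_*/3)$ is free on
$1$, $\alpha_1$, $\zeta$ and $\alpha_1\zeta$.
\end{thm}

The difficulty lies in Theorem \ref{main3}. In \cite{GHM} the corresponding
information comes from the resolution of \cite{GHMR} and from the calculation
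of its differentials in \cite{HKM}, which refines Shimomura's work \cite{Shi}.
Those differentials form infinite families and involve arbitrarily large
powers of $v_1$. More recently, Theorem \ref{main1} was extended to all heights
and primes in \cite{BSSW}, and $L_{K(1)}L_{K(2)}S^0$ was determined at all odd
primes in \cite{BMR}. These proofs rest on two-tower isomorphisms in $p$-adic
geometry. For large primes there is also a new treatment of the
$v_1$-Bockstein calculation in \cite{PV}. We use none of these results.

Instead we show that the Frobenius $f\mapsto f^3$ induces isomorphisms on the
cohomology of certain fractional ideals of $E_0/3=\FF_9[[u_1]]$. Iterating
Frobenius shrinks the maximal ideal to zero, and this gives part (a). It also
carries $u_1^{-5}\FF_9[[u_1]]$ into ideals with poles of arbitrarily high order,
and this reduces part (b) to modules of dimension $3$. The cokernel of
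Frobenius is a module over a completed group ring. Its associated graded
module has one generator and two quadratic relations, and its cohomology
vanishes for reasons of parity. The only formula needed for the group action
is $\eta_R(v_2)\equiv v_2+v_1t_1^3-v_1^3t_1$ modulo $3$.

The closest precursor of this argument is Kohlhaase's proof of the analogue of
Theorem \ref{main3}.a for $p\geq5$ \cite[Theorem 3.20]{Koh}. He treats the
Lubin--Tate ring as a module over the Iwasawa algebra and over a Hecke algebra
in which an operator reduces to Frobenius. The plan of dividing out by
Frobenius and passing to graded modules should be credited to that paper. At
the prime $3$ the group has $3$-torsion and infinite cohomological dimension.
Our contributions are the finite resolutions which get around this, and the
use of fractional ideals to obtain part (b) from the same calculation. The
final step, through the fracture square, follows the outline of \cite{GHM}.

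Section 2 describes the group, its action, and its graded group ring.
Section 3 constructs the two resolutions and proves Theorem \ref{main3}.
Theorem \ref{main1} is proved in section 4 and Theorem \ref{main2} in
section 5.

\section{Background}

Put $k=\FF_9$ and $\Oa_2=\WW\langle S\rangle/(S^2=3,\ Sw=w^\sigma S)$, where
$\sigma$ lifts Frobenius. Then $\s_2=\Oa_2^\times$ and
$\GG_2=\s_2\rtimes\Gal(k/\FF_3)$. The determinant is
$\det(b+cS)=bb^\sigma-3cc^\sigma$. Fix a primitive $8$-th root of unity
$\omega\in\WW$ and define
$$
P=\{g\in1+S\Oa_2 : \det g=1\},\qquad \s_2^1=P\rtimes\langle\omega\rangle .
$$
Then $\s_2=\s_2^1\times(1+3\ZZ_3)$, and the second factor is central. The class
$\zeta$ is the homomorphism $\GG_2\to\ZZ_3^\times/\{\pm1\}\cong\ZZ_3$ given by the
determinant. It restricts to an isomorphism on $1+3\ZZ_3$. For $g\in P$ we
define $a=a(g)\in k$ by $g\equiv1+aS$ modulo $S^2$.

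We have $E_*=\WW[[u_1]][u^{\pm1}]$ with $u$ in degree $-2$, $v_1=u_1u^{-2}$ and
$v_2=u^{-8}$. Write $x$ for the class of $u_1$ modulo $3$, so that
$E_0/3=k[[x]]$. We use the following standard facts about the action; see
\cite{DH95} and \cite[\S4.3]{Rav86}. A central element $z\in\ZZ_3^\times$ acts
on $E_t$ by $z^{-t/2}$, and $\omega_*x=\omega^2x$. The element $t_1\in BP_*BP$
defines a cocycle $t_1:\GG_2\to E_4$. Its class $\alpha_1$ detects the homotopy
element of the same name, and $t_1(g)\equiv au^{-2}$ modulo $(3,u_1)$ for
$g\in P$. Modulo $3$, the element $v_1$ is invariant and
$$
g_*v_2=v_2+v_1t_1(g)^3-v_1^3t_1(g).
$$
Let $\tau=t_1/v_1$, a cocycle with values in $x^{-1}k[[x]]$. Dividing the last
formula by $v_1^4$ gives
\begin{equation}\label{AS}
g_*x^{-4}-x^{-4}=\tau(g)^3-\tau(g).
\end{equation}
For $g\in P$ we have $\tau(g)\equiv ax^{-1}$ modulo $k[[x]]$.

\begin{lem}\label{action}
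For $g\in P$ and $n\in\ZZ$ we have
\begin{align*}
(g-1)x^{3n+1}&\equiv -a^3x^{3n+2}+a^6x^{3n+3}+(1-n)a\,x^{3n+4}
&&\text{modulo } x^{3n+5},\\
(g-1)x^{3n-1}&\equiv a^3x^{3n}+(1-n)a\,x^{3n+2}
&&\text{modulo } x^{3n+3}.
\end{align*}
\end{lem}

\begin{proof}
Since $P$ is a pro-$3$ group, $g_*x/x\equiv1$ modulo $x$. By (\ref{AS}),
$(g_*x/x)^{-4}\equiv1+\epsilon$ modulo $x^4$, where $\epsilon=a^3x-ax^3$. Ninth
powers of units congruent to $1$ are trivial modulo $x^4$, and
$-4\cdot2\equiv1$ modulo $9$. Hence $g_*x/x\equiv(1+\epsilon)^2$. As
$\epsilon^2\equiv a^6x^2$ and $\epsilon^3\equiv ax^3$, we get
$$
g_*x^j/x^j\equiv1+2j\,a^3x+\tbinom{2j}{2}a^6x^2+
\big(\tbinom{2j}{3}-2j\big)ax^3\quad\text{modulo } x^4 .
$$
Now put $j=3n\pm1$ and use $\binom{2j}{3}\equiv\lfloor2j/3\rfloor$ modulo $3$.
\end{proof}

We say that a vector in a representation of $\langle\omega\rangle$ over $k$ has
{\it weight} $w\in\ZZ/4$ if $\omega$ multiplies it by $\omega^{2w}$. Thus $x^j$ has
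weight $j$. Let $I$ be the augmentation ideal of the completed group ring
$k[[P]]$, and let
$$
A=\bigoplus_{d\geq0}I^d/I^{d+1}.
$$
The element $\omega$ acts on $A$ by conjugation.

\begin{prop}\label{algebra}
The algebra $A$ is generated by elements $U$ and $V$ of degree $1$ and of
weights $1$ and $-1$, such that the class of $g-1$ in $I/I^2$ is $a^3U+aV$ for
all $g\in P$. The elements $U^3$ and $V^3$ are central, and
\begin{equation}\label{cubic}
U^3=UV^2+VUV+V^2U,\qquad V^3=U^2V+UVU+VU^2 .
\end{equation}
If $Z=UV-VU$, the monomials $U^iZ^jV^l$ with $i,j,l\geq0$ form a basis of $A$.
\end{prop}

\begin{proof}
Let $N_d$ be the fastest descending series of closed subgroups with $N_1=P$,
$[N_i,N_j]\subseteq N_{i+j}$ and $N_i^3\subseteq N_{3i}$. By the theorem of
Jennings, Lazard and Quillen, $g\mapsto g-1$ identifies $A$ with the restricted
enveloping algebra of $\mathfrak l=k\otimes_{\FF_3}\bigoplus_d N_d/N_{d+1}$.
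See \cite{Qui} and \cite[Chapters 11 and 12]{DDMS}.

To find $N_d$, let $P_n=P\cap(1+S^n\Oa_2)$. The coefficient of $S^n$ identifies
$P_n/P_{n+1}$ with $k$ for $n$ odd, and with $\{c\in k: c+c^3=0\}$ for $n$ even.
We have $[P_i,P_j]\subseteq P_{i+j}$ and, displaying leading terms only,
\begin{align*}
[1+aS,1+bS]&=1+(ab^3-a^3b)S^2+\cdots,\\
(1+aS+\cdots)^3&=1+(a+a^5)S^3+\cdots,\\
(1+cS^n+\cdots)^3&=1+cS^{n+2}+\cdots\qquad(n\geq2).
\end{align*}
So $P_2/P_3$ is generated by commutators, $P_3/P_4$ is generated by cubes, and
cubing maps $P_n/P_{n+1}$ isomorphically to $P_{n+2}/P_{n+3}$ for $n\geq2$.
Define $d(1)=1$, $d(2)=2$ and $d(n+2)=3d(n)$. The preceding sentence gives
$P_n\subseteq N_{d(n)}$. Conversely, $d(i+j)\geq d(i)+d(j)$, so the $P_n$,
reindexed by $d$, satisfy the conditions imposed on the $N_d$. Therefore
$\mathfrak l$ is the sum of the spaces $k\otimes P_n/P_{n+1}$, placed in the
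degrees $d(n)=1,2,3,6,9,18,\ldots$.

The space $\mathfrak l_1=k\otimes_{\FF_3}k$ has a unique basis $U,V$ with
$1\otimes a=a^3U+aV$. These elements generate $A$. Their weights are as stated
because $a(\omega g\omega^{-1})=\omega^{-2}a(g)$. Define a basis $U',V'$ of
$\mathfrak l_3$ in the same way. The formula for cubes says that
$$
(a^3U+aV)^3=(a^3+a^7)U'+(a+a^5)V'\qquad\text{for all } a\in k .
$$
The functions $a,a^3,a^5,a^7$ on $k$ are linearly independent, and $a^9=a$.
Comparing coefficients gives $U^3=V'$, $V^3=U'$ and the relations
(\ref{cubic}). Since $\mathfrak l_4=0$, the elements $U^3$ and $V^3$ are central.
Finally $Z$ spans $\mathfrak l_2$, so the elements $U^{3^n}$, $Z^{3^n}$ and
$V^{3^n}$ with $n\geq0$ form a basis of $\mathfrak l$. The last assertion is now
the restricted Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{rem}\label{lazard}
We will use two general theorems of Lazard on a compact $p$-adic analytic group
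$G$ of dimension $d$ with Lie algebra $\mathfrak g$. See
\cite[V.2.4 and V.2.5]{Laz} and \cite{SW}.
\begin{enumerate}
\item There is an isomorphism of algebras
$H^*(G,\ZZ_p)\otimes\QQ\cong H^*(\mathfrak g,\QQ_p)^G$.
\item The group $H^s(G,\FF_p[[G]])$ is zero for $s\neq d$ and one-dimensional
for $s=d$. The right action of $G$ on it is trivial if the adjoint
representation has determinant $1$.
\end{enumerate}
Neither statement requires $G$ to be torsion-free. The Lie algebra of $\s_2^1$
is a form of $\mathfrak{sl}_2$, so (2) applies to $\s_2^1$ with $d=3$ and trivial
action. Recall also that the cohomology of $G$ with finite coefficients is
finite in each degree. Hence cohomology commutes with inverse limits of towers
of finite modules.
\end{rem}

The next result lets us read off cohomology from resolutions over $A$.

\begin{prop}\label{bound}
Let $M$ be a profinite $k[[\s_2^1]]$-module on which $-1\in\s_2^1$ acts
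trivially. Let $M=M^0\supseteq M^1\supseteq\cdots$ be open submodules with zero
intersection and with $IM^n\subseteq M^{n+1}$. Suppose that $\gr M$ has a finite
resolution $F_\bullet$ by finitely generated free $A$-modules, with bases and
maps homogeneous for both degree and weight. Then $\dim_kH^s(\s_2^1,M)$ is at
most the number of basis elements of weight $0$ in $F_{3-s}$.
\end{prop}

\begin{proof}
Let $k_w$ be the line of weight $w$ and put
$\Pi_w=k[[\s_2^1]]\otimes_{k[\langle\omega\rangle]}k_w$. This module is free of
rank one over $k[[P]]$. Let $\widetilde F_i$ be the sum of one copy of $\Pi_w$
for each basis element of weight $w$ in $F_i$. Filter each copy $I$-adically,
shifted by the degree of that element, so that $\gr\widetilde F_i=F_i$.

Since $\omega$ has order prime to $3$, a homogeneous element of $\gr M$ lifts to
an element of $M$ of the same weight. Thus $F_0\to\gr M$ lifts to a filtered map
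$\widetilde F_0\to M$. By completeness this map is onto, and its kernel has
associated graded module $\ker(F_0\to\gr M)$. Repeating the construction gives
a finite resolution $\widetilde F_\bullet\to M$.

By Remark \ref{lazard}, $H^s(\s_2^1,\Pi_w)$ is $k$ if $s=3$ and $w=0$, and is
zero otherwise. Hence $H^s(\s_2^1,M)$ is the homology in degree $3-s$ of the
complex $H^3(\s_2^1,\widetilde F_\bullet)$, and the bound follows.
\end{proof}

\section{The cohomology of $E_*/3$ and the Frobenius}

For $m\in\ZZ$ let $D_m=x^{3m+1}k[[x]]$; in particular $D_0$ is the maximal
ideal. The Frobenius $\varphi(f)=f^3$ is an equivariant, semilinear injection
$D_m\to D_{3m}$. We study the modules
$$
C_m=D_{3m}/\varphi(D_m)\qquad\text{and}\qquad B_m=D_m/D_{m+1}.
$$

The module $C_m$ has a topological basis consisting of the $e_j=x^{9m+j}$ with
$j\geq1$ and $j$ prime to $3$. Let $C_m^n$ be the closed span of the $e_j$ with
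$j\geq3n-1$. Lemma \ref{action} shows that $IC_m^n\subseteq C_m^{n+1}$. The graded
$A$-module $\gr C_m$ has basis $e_1$ in degree $0$, and $e_{3n-1},e_{3n+1}$ in
degree $n\geq1$.

\begin{lem}\label{graded}
The elements $U^ie_1$ and $U^iVe_1$ with $i\geq0$ form a basis of $\gr C_m$, and
$VUe_1=V^2e_1=0$.
\end{lem}

\begin{proof}
The element $g-1$ acts on $\gr C_m$ as $a^3U+aV$. So Lemma \ref{action} gives
$$
Ue_{3n+1}=-e_{3n+2},\qquad Ue_{3n-1}=c_ne_{3n+4},\qquad
Ve_{3n\pm1}=(1-n)e_{3n+3\pm1}
$$
for some $c_n\in k$. Indeed, the only coefficient not supplied by that lemma is
the coefficient of $e_{3n+4}$ in $(g-1)e_{3n-1}$. It involves $U$ alone, because
the weight of $e_{3n+4}$ exceeds that of $e_{3n-1}$ by $1$ modulo $4$.

To find $c_n$, apply the first relation of (\ref{cubic}) to $e_{3n+1}$, where
$n\geq0$. The left side gives $c_{n+1}e_{3n+8}$. With $y_n=1-n$, the right side
gives
$$
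-(y_ny_{n+1}+y_ny_{n+2}+y_{n+1}y_{n+2})\,e_{3n+8}=e_{3n+8},
$$
since $y_n,y_{n+1},y_{n+2}$ are $0,1,-1$ in some order. Thus $c_n=1$ for all
$n\geq1$, and $U$ maps degree $n$ bijectively to degree $n+1$ for $n\geq1$. It
remains to note that $Ue_1=-e_2$, $Ve_1=e_4$ and $Ve_2=Ve_4=0$.
\end{proof}

\begin{prop}\label{key}
There is an exact sequence of left $A$-modules
$$
0\to A\xrightarrow{\ d_2\ }A\oplus A\xrightarrow{\ d_1\ }A\to\gr C_m\to0,
$$
where $d_2(r)=(rV^2,-rUV)$, $d_1(r,s)=rVU+sV^2$, and the last map sends $1$
to $e_1$. If $m$ is even, then $H^*(\s_2^1,C_m)=0$.
\end{prop}

\begin{proof}
The sequence is a complex, by Lemma \ref{graded} and because $V^3$ is central.
The map $d_2$ is injective because right multiplication by $V$ is injective on
the basis of Proposition \ref{algebra}.

Let $b$ be the class of $1$ in the cokernel of $d_1$, so that $VUb=V^2b=0$. The
relations (\ref{cubic}) give
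$$
VU^2b=-U^2Vb,\qquad VUVb=U^3b,\qquad VU^2Vb=-U^4b .
$$
Since $U^3$ is central, it follows that the span of the $U^ib$ and the $U^iVb$
is stable under $V$. This span is therefore the whole cokernel. By Lemma
\ref{graded} the cokernel maps isomorphically to $\gr C_m$.

Exactness at $A\oplus A$ now follows by counting dimensions. The free modules
have their generators in degrees $4$; $2,2$; and $0$. The alternating sum of
their Poincar\'e series is
$$
\frac{1-2t^2+t^4}{(1-t)^2(1-t^2)}=1+2t+2t^2+\cdots,
$$
which is the Poincar\'e series of $\gr C_m$.

In the same order, the generators have weights $w-2$; $w,w-2$; and $w$, where
$w=9m+1$. If $m$ is even these are all odd, and Proposition \ref{bound} gives
the vanishing.
\end{proof}

\begin{prop}\label{small}
We have $H^*(\s_2^1,B_{-2})=0$. The space $H^*(\s_2^1,B_{-1})$ has basis
$1,\tau$ over $k$.
\end{prop}

\begin{proof}
Filter $B_m$ by powers of $x$, with $x^{3m+1}$ in degree $0$. By Lemma
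\ref{action}, $\gr B_m\cong k[U]/(U^3)$, with $V$ and $Z$ acting as zero.

We build this module from $A$ in three steps. Right multiplication by $V$ is
injective on $A$, and its cokernel $Q_1$ has basis $U^iZ^j$. The central
element $U^3$ acts injectively on $Q_1$, and the cokernel $Q_2$ has basis
$U^iZ^j$ with $i\leq2$. The central elements $U^3$ and $V^3$ annihilate $Q_2$,
and (\ref{cubic}) says that $[U,Z]=V^3$ and $[Z,V]=U^3$. Hence $Z$ acts on $Q_2$
as an injective $A$-linear map. Its cokernel has dimension $3$ and maps onto
$\gr B_m$, so it is $\gr B_m$.

The elements $V$, $U^3$ and $Z$ have weights $-1$, $-1$ and $0$. Taking mapping
cones, we get a free resolution of $\gr B_m$ whose generators have the
following weights, where $w=3m+1$:
$$
F_0: w,\qquad F_1: w,\,w-1,\,w-1,\qquad F_2: w-1,\,w-1,\,w-2,\qquad F_3: w-2 .
$$
If $m=-2$, then $w=3$ in $\ZZ/4$ and weight $0$ does not occur. If $m=-1$, then
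$w=2$ and weight $0$ occurs once in $F_2$ and once in $F_3$. Proposition
\ref{bound} now gives the first assertion. It also shows that
$H^s(\s_2^1,B_{-1})$ has dimension at most $1$ for $s=0,1$ and vanishes
for $s\geq2$.

The module $B_{-1}$ has basis $x^{-2},x^{-1},1$, and the element $1$ is
invariant. For $g\in P$ the coefficient of $x^{-1}$ in $\tau(g)$ is $a$. By Lemma
\ref{action}, the corresponding coefficient of a coboundary is a constant
multiple of $a^3$. So $\tau$ is not a coboundary.
\end{proof}

Here is the main algebraic consequence.

\begin{thm}\label{ideals}
(a) We have $H^*(\s_2^1,D_0)=0$.

(b) If $m=-2\cdot3^n$ with $n\geq0$, then $H^*(\s_2^1,D_m)$ has basis $1,\tau$
over $k$.
\end{thm}

\begin{proof}
By Proposition \ref{key}, for even $m$ the Frobenius induces a semilinear
bijection
\begin{equation}\label{frob}
\varphi:H^*(\s_2^1,D_m)\longrightarrow H^*(\s_2^1,D_{3m}).
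\end{equation}
Take $m=0$. Every class in $H^*(\s_2^1,D_0)$ lies in the image of $\varphi^n$ for
all $n$. Since $\varphi^n(D_0)\subseteq x^{3^n}k[[x]]$, such a class maps to zero in
$H^*(\s_2^1,D_0/D_j)$ for all $j\geq0$. Passing to the inverse limit proves (a).

Part (a) and Proposition \ref{small} give isomorphisms
$$
H^*(\s_2^1,D_{-2})\xleftarrow{\ \cong\ }H^*(\s_2^1,D_{-1})
\xrightarrow{\ \cong\ }H^*(\s_2^1,B_{-1}),
$$
and so (b) holds for $n=0$. Now $\varphi(1)=1$. By (\ref{AS}), $\varphi(\tau)-\tau$
is the coboundary of $x^{-4}$, which lies in $D_{-2}$. Thus (b) follows from
(\ref{frob}) by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The central factor $1+3\ZZ_3$ acts trivially on $D_m$, and the Galois group has
order $2$. Therefore
\begin{equation}\label{fullgroup}
H^*(\GG_2,D_m)\cong\big(H^*(\s_2^1,D_m)\otimes\Lambda(\zeta)\big)^{\Gal(k/\FF_3)} .
\end{equation}
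In particular $H^*(\GG_2,D_0)=0$. Multiplication by $3$ on $E_0/\WW$ is
injective with cokernel $k[[x]]/k\cong D_0$. Hence it is bijective on
$H^s(\GG_2,E_0/\WW)$. This is a pro-$3$ group, so it is zero. This proves (a).

For (b), the central element $-1$ shows that $H^*(\GG_2,E_t/3)=0$ unless $4$
divides $t$. Division by $v_1^j$ identifies $E_{4j}/3$ with $x^{-j}k[[x]]$, and
turns multiplication by $v_1$ into the inclusion. So the part of
$v_1^{-1}H^*(\GG_2,E_*/3)$ in internal degree $0$ is the colimit of the groups
$H^*(\GG_2,D_m)$ for $m=-2\cdot3^n$. The classes $1,\tau,\zeta,\tau\zeta$ are
defined on $\GG_2$, and the Galois action is semilinear. By Theorem
\ref{ideals}.b and (\ref{fullgroup}), these classes form an $\FF_3$-basis of every
term of the colimit. Since $\tau=v_1^{-1}\alpha_1$, the result follows.
\end{proof}

\section{The rational calculation}

We first record the general properties of the descent spectral sequence which
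we need.

\begin{rem}\label{ssfacts}
The spectral sequence (\ref{descent}) is the $K(2)$-local $E$-based Adams
spectral sequence. It converges strongly \cite[Appendix A]{DH04}, and its
$E_2$-term is as stated when $E_*X$ is finitely generated
\cite[Theorem 4.3]{BH}. It is natural in $X$, and it is a module over the
multiplicative spectral sequence for $L_{K(2)}S^0$. It vanishes above a
horizontal line at some finite page \cite[\S2.3]{BGH}. Consequently it still
converges after inverting $3$, or after inverting a self map of $X$. Finally,
$\zeta$ is a permanent cycle for the sphere \cite[\S8]{DH04}. We write
$\zeta\in\pi_{-1}L_{K(2)}S^0$ for a class which it detects.
\end{rem}

\begin{prop}\label{ratcoh}
If $t\neq0$, then $H^*(\GG_2,E_t)\otimes\QQ=0$. The algebra
$H^*(\GG_2,E_0)\otimes\QQ$ is exterior over $\QQ_3$ on $\zeta$ and a class of
degree $3$.
\end{prop}

\begin{proof}
Odd $t$ contributes nothing. For even $t$, the central element $4$ acts on $E_t$
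by $4^{-t/2}$ and acts trivially on cohomology. This gives the first assertion.

The Lie algebra $\Oa_2\otimes\QQ$ of $\s_2$ is a form of $\mathfrak{gl}_2$. Its
cohomology is exterior on classes of degrees $1$ and $3$, and conjugation by
units of $\Oa_2\otimes\QQ$ acts trivially on this cohomology. The Galois group
acts by conjugation by $S$. By Remark \ref{lazard}, the algebra
$$
H^*(\GG_2,\WW)\otimes\QQ\cong
\big(H^*(\s_2,\ZZ_3)\otimes_{\ZZ_3}\WW\big)^{\Gal(k/\FF_3)}\otimes\QQ
$$
is therefore exterior over $\QQ_3$ on classes of degrees $1$ and $3$. We may take
the first to be $\zeta$. Now apply Theorem \ref{main3}.a.
\end{proof}

The following result contains Theorem \ref{main1}.

\begin{thm}\label{rational}
There is a class $e\in\pi_{-3}L_{K(2)}S^0$ such that
$\pi_*L_{K(2)}S^0\otimes\QQ=\Lambda_{\QQ_3}(\zeta,e)$. If $X\in\kappa_2$, then
$\pi_*X\otimes\QQ$ is a free module over this algebra on a class $\xi\in\pi_0X$
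whose Hurewicz image in $E_0X$ is not zero.
\end{thm}

\begin{proof}
By Proposition \ref{ratcoh}, the rationalization of (\ref{descent}) is
concentrated on the line $t=0$. So it collapses, and gives isomorphisms
$$
\pi_{-s}X\otimes\QQ\cong H^s(\GG_2,E_0)\otimes\QQ
$$
which respect products and module structures. For $s=0$ this isomorphism is the
Hurewicz map. Let $e\in\pi_{-3}L_{K(2)}S^0$ and $\xi\in\pi_0X$ be any classes of
infinite order.
\end{proof}

\section{The chromatic splitting conjecture}

We now determine $L_{K(1)}X$ for $X\in\kappa_2$ and then glue it to $L_0X$. We
write $Y/3$ for the smash product of $Y$ with the mod $3$ Moore spectrum.

\begin{rem}\label{heightone}
We use the following classical facts; see \cite{Bou}, \cite{Mil}, \cite{Rav84}
and \cite{Hov}. For any spectrum $Y$, the localization $L_{K(1)}Y$ is
$3$-complete, and $L_{K(1)}Y/3$ is the telescope $v_1^{-1}(Y/3)$ of the Adams
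self map. The module $\pi_*(L_{K(1)}S^0/3)$ is free over $\FF_3[v_1^{\pm1}]$ on
$1$ and $\alpha_1$. The group $\pi_nL_{K(1)}S^0$ is $\ZZ_3$ for $n=0,-1$ and is
finite otherwise. Finally, $\pi_0L_{K(1)}E$ is the $3$-adic completion of
$E_0[u_1^{-1}]$.
\end{rem}

\begin{prop}\label{kone}
Let $X\in\kappa_2$. The image in $\pi_0L_{K(1)}X$ of the class $\xi$ of Theorem
\ref{rational} has infinite order. There is a class $\iota\in\pi_0L_{K(1)}X$ such
that
$$
\iota\vee\zeta\iota:L_{K(1)}(S^0\vee S^{-1})\longrightarrow L_{K(1)}X
$$
is a weak equivalence.
\end{prop}

\begin{proof}
The $E$-module $L_{K(2)}(E\wedge X)$ is equivalent to $E$. The Hurewicz image of
$\xi$ is a nonzero element of $E_0$, and $E_0$ is torsion-free and injects into
$\pi_0L_{K(1)}E$. This proves the first assertion.

Invert $v_1$ in the spectral sequence (\ref{descent}) for $X/3$. By Theorem
\ref{main3}.b, the $E_2$-term is zero unless $s\leq2$ and $4$ divides $t$. So there
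are no differentials, and each homotopy group lies in a single filtration.
Hence $\pi_0(L_{K(1)}X/3)\cong\FF_3$. For any generator $y$ of this group, the
classes
\begin{equation}\label{basis}
y,\quad\alpha_1y,\quad\zeta y,\quad\alpha_1\zeta y
\end{equation}
form a basis of $\pi_*(L_{K(1)}X/3)$ over $\FF_3[v_1^{\pm1}]$.

The group $\pi_0L_{K(1)}X$ is nonzero by the first assertion. It is a homotopy
group of a $3$-complete spectrum, so its reduction modulo $3$ is nonzero as
well. That reduction injects into $\pi_0(L_{K(1)}X/3)\cong\FF_3$. Therefore $y$
lifts to a class $\iota\in\pi_0L_{K(1)}X$. By (\ref{basis}) and Remark
\ref{heightone}, the map $\iota\vee\zeta\iota$ is an isomorphism on mod $3$
homotopy. Its source and target are $3$-complete, so it is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the homotopy pullback square
$$
\begin{array}{ccc}
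L_1X&\longrightarrow&L_{K(1)}X\\
\downarrow&&\downarrow\\
L_0X&\longrightarrow&L_0L_{K(1)}X .
\end{array}
$$
It is a square of modules over $L_{K(2)}S^0$, and hence over $S_3^0$. By
Proposition \ref{kone} and Remark \ref{heightone}, the homotopy of
$L_0L_{K(1)}X$ is concentrated in degrees $0$, $-1$ and $-2$, and in degree $0$ it
is $\QQ_3$, generated by $\iota$.

On $\pi_0$ the bottom map is a map of one-dimensional $\QQ_3$-vector spaces which
is nonzero on $\xi$. So it is an isomorphism. It follows that $\iota$ lifts to a
class $\tilde\iota\in\pi_0L_1X$ whose image in $\pi_0L_0X$ is nonzero. The classes
$\tilde\iota$ and $\zeta\tilde\iota$ define a map of $S_3^0$-modules
$$
f:L_1(S_3^0\vee S_3^{-1})\longrightarrow L_1X .
$$
By Proposition \ref{kone}, $f$ is a $K(1)$-equivalence. By Theorem
\ref{rational}, it maps the rational homotopy of its source isomorphically onto
the part of $\pi_*L_0X$ in degrees $0$ and $-1$.

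The rest of $\pi_*L_0X$ is a copy of $\QQ_3$ in each of the degrees $-3$ and $-4$.
It is carried by a summand $L_0(S_3^{-3}\vee S_3^{-4})$ of $L_0X$. The map from
this summand to $L_0L_{K(1)}X$ is a map of rational spectra which is zero on
homotopy groups, so it is null. The inclusion of the summand therefore lifts
to a map
$$
h:L_0(S_3^{-3}\vee S_3^{-4})\longrightarrow L_1X .
$$
The source of $h$ is $K(1)$-acyclic. Thus $f\vee h$ is both a rational
equivalence and a $K(1)$-equivalence. As its source and target are
$E(1)$-local, it is a weak equivalence.
\end{proof}

\begin{rem}
If $X=L_{K(2)}S^0$ we may take $\iota$ and $\tilde\iota$ to be the units. Then the
summand $L_1S_3^0$ is included by the canonical map and the summand
$L_1S_3^{-1}$ by $\zeta$, as the chromatic splitting conjecture requires. For
any $X\in\kappa_2$, the class $\tilde\iota$ extends to a map of
$L_1L_{K(2)}S^0$-modules $L_1L_{K(2)}S^0\to L_1X$. This map is a weak
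equivalence, by Theorem \ref{rational} and Proposition \ref{kone}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BH} T. Barthel and D. Heard, \emph{The $E_2$-term of the $K(n)$-local
$E_n$-Adams spectral sequence}, Topology Appl. \textbf{206} (2016), 190--214.

\bibitem{BMR} T. Barthel, L. Mann, R. Ray, T. M. Schlank, A. Senger,
J. Weinstein, and X. Zhou, \emph{On the chromatic splitting conjecture in
coheight $1$}, arXiv:2611.27879.

\bibitem{BSSW} T. Barthel, T. M. Schlank, N. Stapleton, and J. Weinstein,
\emph{On the rationalization of the $K(n)$-local sphere}, arXiv:2402.00960.

\bibitem{BGH} A. Beaudry, P. G. Goerss, and H.-W. Henn, \emph{Chromatic
splitting for the $K(2)$-local sphere at $p=2$}, Geom. Topol. \textbf{26}
(2022), 377--476.

\bibitem{Bou} A. K. Bousfield, \emph{The localization of spectra with respect
to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem{DH95} E. S. Devinatz and M. J. Hopkins, \emph{The action of the Morava
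stabilizer group on the Lubin--Tate moduli space of lifts}, Amer. J. Math.
\textbf{117} (1995), 669--710.

\bibitem{DH04} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point
spectra for closed subgroups of the Morava stabilizer groups}, Topology
\textbf{43} (2004), 1--47.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal,
\emph{Analytic pro-$p$ groups}, second ed., Cambridge University Press, 1999.

\bibitem{GHM} P. G. Goerss, H.-W. Henn, and M. Mahowald, \emph{The rational
homotopy of the $K(2)$-local sphere and the chromatic splitting conjecture for
the prime $3$ and level $2$}, Doc. Math. \textbf{19} (2014), 1271--1290.

\bibitem{GHMR} P. G. Goerss, H.-W. Henn, M. Mahowald, and C. Rezk, \emph{A
resolution of the $K(2)$-local sphere at the prime $3$}, Ann. of Math. (2)
\textbf{162} (2005), 777--822.

\bibitem{HKM} H.-W. Henn, N. Karamanov, and M. Mahowald, \emph{The homotopy of
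the $K(2)$-local Moore spectrum at the prime $3$ revisited}, Math. Z.
\textbf{275} (2013), 953--1004.

\bibitem{Hov} M. Hovey, \emph{Bousfield localization functors and Hopkins'
chromatic splitting conjecture}, Contemp. Math. \textbf{181} (1995), 225--250.

\bibitem{Koh} J. Kohlhaase, \emph{On the Iwasawa theory of the Lubin--Tate
moduli space}, Compos. Math. \textbf{149} (2013), 793--839.

\bibitem{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math.
IH\'ES \textbf{26} (1965), 389--603.

\bibitem{Mil} H. R. Miller, \emph{On relations between Adams spectral
sequences, with an application to the stable homotopy of a Moore space},
J. Pure Appl. Algebra \textbf{20} (1981), 287--312.

\bibitem{PV} E. C. Peterson and P. VanKoughnett, \emph{$H^*M_1^1$ via
Devinatz--Hopkins}, arXiv:2612.13530.

\bibitem{Qui} D. Quillen, \emph{On the associated graded ring of a group ring},
J. Algebra \textbf{10} (1968), 411--418.

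\bibitem{Rav84} D. C. Ravenel, \emph{Localization with respect to certain
periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem{Rav86} D. C. Ravenel, \emph{Complex cobordism and stable homotopy
groups of spheres}, Academic Press, 1986.

\bibitem{Shi} K. Shimomura, \emph{The homotopy groups of the $L_2$-localized
mod $3$ Moore spectrum}, J. Math. Soc. Japan \textbf{52} (2000), 65--90.

\bibitem{SW} P. Symonds and T. Weigel, \emph{Cohomology of $p$-adic analytic
groups}, New horizons in pro-$p$ groups, Progr. Math., vol. 184,
Birkh\"auser, 2000, pp. 349--410.

\end{thebibliography}

\end{document}
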